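\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{plain}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cat}{\mathrm{Cat}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\Corr}{\mathrm{Corr}}
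\newcommand{\Span}{\mathrm{Span}}
\newcommand{\BC}{\mathrm{BCFun}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\title{Uniqueness of Six-Functor Formalisms without Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauser and Kuijper proved Scholze's conjecture that a six-functor formalism with enough cohomologically proper and \'etale morphisms is equivalent to the datum of its inverse images and tensor products. We give a short proof of their theorem, covering both existence and uniqueness. It uses no gluing of multisimplicial nerves, no categories of compactifications and no $(\infty,2)$-categories of correspondences. Instead, we characterise the exceptional direct images by a universal property and adjoin them by Kan extension, one truncation level at a time. The proof only needs the exceptional morphisms to be finite composites of \'etale and proper ones.
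\end{abstract}

\tableofcontents

\section{Introduction}

The definition of cohomology with compact supports starts with a choice. Given a separated morphism $f$ of finite type between noetherian schemes, one writes $f=p\circ j$ with $j$ an open immersion and $p$ proper. On \'etale sheaves one then puts $f_!=p_*j_\natural$, where $j_\natural$ is left adjoint to $j^*$.

This recipe makes sense for any $\infty$-category $\CC$ with classes $I$ and $P$ of ``\'etale'' and ``proper'' morphisms, and any functor $\CC^\op\to\mathrm{CAlg}(\cat)$ for which $j_\natural$ and $p_*$ exist and are well behaved. By work of Liu--Zheng \cite{LZa,LZb} and Mann \cite[Proposition A.5.10]{Mann}, it produces a lax symmetric monoidal functor
\[\D:\Corr(\CC,E)^\otimes\to\cat\]
on the $\infty$-category of correspondences, where $E$ is the class of composites $p\circ j$. The hard part is to compare different factorisations coherently.

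\begin{question}
Can $f_!$ and its coherences be described without mentioning a factorisation?
\end{question}

We give such a description, and use it to prove at once that $\D$ exists and that it is unique.

\subsection{Uniqueness}

Scholze \cite{Scholze} defined intrinsic notions of cohomologically proper and cohomologically \'etale morphisms. Dauser and Kuijper \cite{DK} recast them as Beck--Chevalley conditions, and call a formalism \emph{Nagata} if these hold for the morphisms in $P$ and in $I$ respectively. They call the inputs of the recipe \emph{BC-functors}. All definitions are recalled below. Their main result, conjectured by Scholze, is the following \cite[Theorem 3.3]{DK}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For a Nagata set-up $(\CC,E,I,P)$, forgetting the exceptional direct images identifies the $\infty$-categories of Nagata two-, three- and six-functor formalisms with the corresponding $\infty$-categories of BC-functors.
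\end{theorem}

Our proof rests on a universal property. Let $f:X\to S$ be in $E$, and write $|_X$ for restriction to $\CC_{/X}$. For every BC-functor $G$ on $\CC_{/S}$, restricting and then composing with $\Delta_{f,!}$ gives an equivalence
\begin{equation}\label{eq:idea}
\Map\big(\D(X\times_S-),G\big)\xrightarrow{\ \simeq\ }\Map\big(\D|_X,G|_X\big)
\end{equation}
between anima of morphisms of BC-functors. For $G=\D|_S$, the identity on the right corresponds to the family of all base changes of $f_!$. There are three steps.
\begin{enumerate}
\item For $f$ in $I$ or $P$, we obtain \eqref{eq:idea} by taking adjoints of the unit and counit of an evident adjunction (Section \ref{sec:ambi}).
\item Universal properties compose, so \eqref{eq:idea} holds for all $f$ in $E$. A factorisation serves only to verify a property, and two factorisations never have to be compared.
\item The map \eqref{eq:idea} involves only $\Delta_{f,!}$, and $\Delta_f$ is more truncated than $f$. A Kan extension turns this observation into a coherent inductive step (Sections \ref{sec:ext} and \ref{sec:main}).
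\end{enumerate}
The only computation concerning higher coherences is Lemma \ref{lem:limit}, which evaluates a limit by means of two adjunctions. By step 2, we only need each morphism of $E$ to be a finite composite of morphisms in $I\cup P$, in any order. To our knowledge the theorem is new in this generality.

\subsection{Other approaches}

The proof in \cite{DK} passes through multisimplicial nerves. It invokes the gluing theorem \cite[Theorem 5.4]{LZb} three times, together with \cite[Theorem 4.27]{LZb} and the theorem on partial adjoints in \cite{Kuijper}.

A second route goes through an $(\infty,2)$-category of iterated correspondences. Cnossen, Lenz and Linskens \cite[Theorem A]{CLL25} prove that it has a universal property under $\CC^\op$. They compute free BC-functors, using parametrised semiadditivity and the contractibility of categories of factorisations. Carmeli, Kapon and Nissan \cite[Theorem A]{CKN} prove that it has a universal property under $\Corr(\CC,E)$, by developing a theory of internal operads. Once the definitions are matched, these two theorems together imply Theorem \ref{thm:intro}. They also contain $2$-categorical information that we do not recover.

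We use none of these results, but we borrow several ideas. Induction on the truncation level by Kan extensions is Harpaz's method in higher semiadditivity \cite{Harpaz}. Its parametrised form, with Segal and coSegal functors, is due to Cnossen, Lenz and Linskens \cite[Section 5]{CLL24}, who credit an approach of Yanovski. Section \ref{sec:ext} is a pared-down version of that method, and versions of Corollary \ref{cor:ext}(1) appear in \cite{CLL24} and \cite{CKN}. Chu \cite[Theorem 6.33, Corollary 6.39]{Chu} showed that the two adjoints of restriction of BC-functors agree along finite composites of morphisms in $I\cup P$; see \cite{BenMoshe} for a related ambidexterity theorem. Chu also defines $f_!$ for such composites by duality, but relies on \cite{CLL25} to obtain a functor on correspondences. Finally, Section \ref{sec:coh} reproves the facts about mates in \cite[Section 2]{DK}, using the inductive counit familiar from \cite{HL,Scholze}.

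Our contribution is to apply Harpaz's method with values in the $\infty$-category of all BC-functors, where it replaces gluing altogether, and to reduce what is needed from that method to one lemma.

\subsection{Notation}\label{sec:notation}

Subcategories are replete, and we enlarge the universe when necessary. A commutative square of $\infty$-categories
\[
\begin{tikzcd}
\X\ar[r,"a"]\ar[d,"u"']&\Y\ar[d,"v"]\\
\X'\ar[r,"a'"]&\Y'
\end{tikzcd}
\]
is written $va\simeq a'u$. It is \emph{right adjoinable along $u$} (or along $v$) if $u$ and $v$ have right adjoints and the mate $au^R\to v^Ra'$ is invertible. It is \emph{left adjoinable along $u$} if they have left adjoints and the mate $v^La'\to au^L$ is invertible. We write $\Nat(\A,\B)$ for the $\infty$-category of natural transformations between two $\cat$-valued functors.

Apart from straightening and the basic theory of limits and adjunctions, we use five standard facts.

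\begin{itemize}
\item[(A)] \emph{Mates} (cf.\ \cite[IV.7]{MacLane}). Consider adjunctions $l\dashv r$ and $l'\dashv r'$, and isomorphisms $l'a\simeq bl$ and $ar\simeq r'b$. The isomorphisms are mates of each other if and only if they are compatible with the units, if and only if they are compatible with the counits.

\item[(B)] \emph{Adjoints in families} \cite[Section 7.3.2]{HA}, \cite[Theorem 4.6]{Haugseng}. Let $\alpha$ be a morphism in $\Fun(\X,\cat)$ whose naturality squares are left adjoinable along the components of $\alpha$. Then $\alpha$ has a left adjoint in the homotopy $2$-category of $\Fun(\X,\cat)$, whose naturality squares are the mates.

\item[(C)] \emph{Spans} \cite[Section 2 and Theorem 3.9]{HHLN}. Let $L,R\subseteq\X$ be wide subcategories, each admitting and stable under base change along the other. There is an $\infty$-category $\Span(\X;L,R)$ whose mapping anima consist of the spans $X\xleftarrow{l}Z\xrightarrow{r}Y$ with $l\in L$ and $r\in R$. This construction is functorial and preserves products, and exchanging $L$ and $R$ gives the opposite $\infty$-category.

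Let $S\mapsto(\X_S,L_S,R_S)$ be a diagram of such triples on $\CC^\op$, with cartesian unstraightening $\X\to\CC$. The cocartesian unstraightening of $S\mapsto\Span(\X_S;L_S,R_S)$ is naturally $\Span(\X;L,R)$. Here $R$ is the union of the $R_S$, and $L$ consists of the morphisms in some $L_S$ followed by a cartesian morphism.

\item[(D)] \emph{Unstraightenings are oplax colimits} \cite[Theorem 7.4]{GHN}. Put $\F(S)=\Fun((\CC_{/S})^\op,\cat)$. If $\K$ is the cocartesian unstraightening of $\A:\CC^\op\to\cat$, then $\Fun(\K,\cat)\simeq\Nat(\A,\F)$, naturally in $\A$. The transformation attached to $\Phi:\K\to\cat$ sends $a\in\A(S)$ to $S'\mapsto\Phi(a|_{S'})$.

\item[(E)] \emph{Relative Kan extensions} (\cite[Section 4.3.2]{HTT}, applied to a mapping cylinder). Consider functors $\K\xrightarrow{\phi}\Y\xrightarrow{t}\Z\xleftarrow{q}\X$ and a functor $M:\K\to\X$ over $\Z$. Put $\K_{y/}=\K\times_\Y\Y_{y/}$. Suppose that for each $y\in\Y$ the diagram $\K_{y/}\to\K\to\X$ has a $q$-limit over the evident cone with vertex $t(y)$. Then the right adjoint $\phi_*$ of $\phi^*:\Fun_{/\Z}(\Y,\X)\to\Fun_{/\Z}(\K,\X)$ is defined at $M$ and is given by these $q$-limits. The counit at $k\in\K$ is the leg of the cone at $(k,\id_{\phi k})$.
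\end{itemize}

\section{Cohomologically proper and \'etale morphisms}\label{sec:coh}

We first recall the objects to be compared, following \cite{DK}.

\begin{definition}
A \emph{geometric set-up} $(\CC,E)$ consists of a small $\infty$-category $\CC$ and a wide subcategory $E$ such that all base changes of morphisms in $E$ exist and lie in $E$. We put $\Corr(\CC,E)=\Span(\CC;\CC,E)$. A \emph{weak Nagata set-up} is a tuple $(\CC,E,I,P)$ such that
\begin{enumerate}
\item $(\CC,I)$ and $(\CC,P)$ are geometric set-ups;
\item each morphism in $I$ (resp.\ $P$) is $n$-truncated for some $n$, and its diagonal lies in $I$ (resp.\ $P$);
\item $E$ is the class of finite composites of morphisms in $I\cup P$.
\end{enumerate}
\end{definition}

The cancellation axioms of \cite[Definition 2.1]{DK} amount to closure under diagonals. So the \emph{Nagata set-ups} defined there are the weak Nagata set-ups in which every morphism of $E$ has the form $p\circ j$ with $p\in P$ and $j\in I$. We fix a weak Nagata set-up.

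\begin{notation}\label{not:filtration}
Let $I_n\subseteq I$ and $P_n\subseteq P$ be the classes of $n$-truncated morphisms, and let $E_n$ be the class of finite composites of morphisms in $I_n\cup P_n$. Then $(\CC,E_n,I_n,P_n)$ is a weak Nagata set-up, $E_{-2}$ consists of the isomorphisms, and $E=\bigcup_nE_n$. The diagonal of a composite $gh$ is $\Delta_h$ followed by a base change of $\Delta_g$. Hence for $n\geq-1$ the diagonal of a morphism in $E_n$ lies in $E_{n-1}$.

We often use that the graph $X\to X\times_SY$ of a morphism $X\to Y$ over $S$ is a base change of the diagonal of $Y\to S$. If $(\CC,Q)$ is a geometric set-up with $Q$ closed under diagonals, $Q_{/S}\subseteq\CC_{/S}$ denotes the full subcategory on the morphisms in $Q$. Factoring through the graph shows that all morphisms of $Q_{/S}$ lie in $Q$, so it is closed under fibre products. Both $\CC_{/S}$ and $E_{/S}$ inherit weak Nagata set-ups.
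\end{notation}

\begin{definition}[{\cite[Definition 3.1]{DK}}]\label{def:bc}
A functor $F:\CC^\op\to\cat$, $f\mapsto f^*$, is a \emph{BC-functor} if the following hold for all cartesian squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
X'\ar[r,"\bar g"]\ar[d,"\bar f"']&X\ar[d,"f"]\\
Y'\ar[r,"g"]&Y.
\end{tikzcd}
\end{equation}
\begin{itemize}
\item[(BC1)] If $f\in P$, the square $\bar f^*g^*\simeq\bar g^*f^*$ is right adjoinable along $f^*$. We write $f^*\dashv f_*$.
\item[(BC2)] If $f\in I$, the same square is left adjoinable along $f^*$. We write $f_\natural\dashv f^*$.
\item[(BC3)] If $f\in I$ and $g\in P$, the resulting square $g^*f_\natural\simeq\bar f_\natural\bar g^*$ is right adjoinable along $g^*$. That is, its mate $f_\natural\bar g_*\to g_*\bar f_\natural$ is invertible.
\end{itemize}
A \emph{BC-morphism} is a natural transformation of BC-functors whose naturality square at $f$ is right adjoinable along $f^*$ for $f\in P$, and left adjoinable along $f^*$ for $f\in I$. This defines a subcategory $\BC(\CC,E,I,P)\subseteq\Fun(\CC^\op,\cat)$.
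\end{definition}

A \emph{two-functor formalism} is a functor $\D:\Corr(\CC,E)\to\cat$. It sends a span with legs $f$ and $g\in E$ to a functor $g_!f^*$. For $f:X\to Y$ in $E$, with projections $p_1,p_2:X\times_YX\to X$, it provides a square
\[\beta_f:\ f^*f_!\simeq p_{1,!}\,p_2^*.\]
Dauser and Kuijper consider four conditions on this square:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
(Pr-I)&left adjoinable along $f_!$,&(\'Et-I)&right adjoinable along $f_!$,\\
(Pr-II)&right adjoinable along $f^*$,&(\'Et-II)&left adjoinable along $f^*$.
\end{tabular}
\end{center}
They call a truncated morphism \emph{stably cohomologically proper} (resp.\ \emph{\'etale}) if a condition in the left (resp.\ right) column holds for all morphisms obtained from it by base changes and diagonals. As $I$ and $P$ are closed under these operations, \cite[Definition 2.15]{DK} takes the following form.

\begin{definition}\label{def:nagata}
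A two-functor formalism is \emph{Nagata} if $\beta_f$ satisfies (Pr-I) or (Pr-II) for all $f\in P$, and (\'Et-I) or (\'Et-II) for all $f\in I$. These formalisms span a full subcategory $\mathrm{2FF}(\CC,E,I,P)\subseteq\Fun(\Corr(\CC,E),\cat)$.
\end{definition}

Proposition \ref{prop:nagata} shows that both alternatives then hold, so it does not matter which is imposed.

\begin{remark}[Duality]\label{rem:dual}
Replacing all values of a functor by their opposite $\infty$-categories exchanges the roles of $I$ and $P$ in these definitions. This is clear except for (BC3). There we must see that $f_\natural\bar g_*\to g_*\bar f_\natural$ is also the left mate of the square $\bar g_*\bar f^*\simeq f^*g_*$ given by (BC1). Consider the map
\[\Map(f_\natural A,g_*B)\to\Map(\bar g^*A,\bar f^*B)\]
that applies $\bar g^*f^*\simeq\bar f^*g^*$ and composes with $A\to f^*f_\natural A$ and $g^*g_*B\to B$. Under the adjunctions it is precomposition with $\bar f_\natural\bar g^*A\simeq g^*f_\natural A$, and also postcomposition with $f^*g_*B\simeq\bar g_*\bar f^*B$. So it is an equivalence, and it takes both mates to $\bar g^*\bar g_*\to\id\to\bar f^*\bar f_\natural$.
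\end{remark}

\begin{lemma}\label{lem:adj}
A Nagata two-functor formalism has canonical adjunctions $f^*\dashv f_!$ for $f\in P$ and $f_!\dashv f^*$ for $f\in I$. For any morphism $\alpha$ of such formalisms, the naturality isomorphisms $f^*\alpha\simeq\alpha f^*$ and $\alpha f_!\simeq f_!\alpha$ are mates under these adjunctions.
\end{lemma}

\begin{proof}
By duality, let $f\in P$. By (A), it suffices to construct a counit $c_f:f^*f_!\to\id$ that is compatible with every $\alpha$. We induct on the least $n$ for which $f$ is $n$-truncated. If $f$ is invertible, let $c_f$ be the isomorphism coming from $\Corr(\CC,E)$. Otherwise put $\Delta=\Delta_f$, let $\eta$ be the unit of $\Delta^*\dashv\Delta_!$, and define
\[c_f:\ f^*f_!\simeq p_{1,!}\,p_2^*\xrightarrow{\ \eta\ }p_{1,!}\Delta_!\Delta^*p_2^*\simeq\id.\]
The outer isomorphisms come from $\Corr(\CC,E)$, so they are compatible with $\alpha$. So is $\eta$, by induction and (A). It remains to see that $c_f$ is a counit.

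Suppose (Pr-II) holds. The unit $\nu$ of $\Delta^*p_2^*\dashv p_{2,*}\Delta_!$ is invertible, since $\Delta^*p_2^*\simeq\id$. The adjunct of $c_f$ is the composite
\[f_!\xrightarrow{\ \nu\ }f_!\,p_{2,*}\Delta_!\Delta^*p_2^*\xrightarrow{\text{mate}}f_*p_{1,!}\Delta_!\Delta^*p_2^*\simeq f_*.\]
It is invertible, so $c_f$ is a counit.

Suppose (Pr-I) holds, and write $f^\natural\dashv f_!$ and $p_1^\natural\dashv p_{1,!}$. The unit $\nu'$ of $\Delta^*p_1^\natural\dashv p_{1,!}\Delta_!$ is invertible, since $p_{1,!}\Delta_!\simeq\id$. The map $f^*\to f^*f_!f^\natural\to f^\natural$ induced by $c_f$ is the composite
\[f^*\xrightarrow{\ \nu'\ }p_{1,!}\Delta_!\Delta^*p_1^\natural f^*\xrightarrow{\text{mate}}p_{1,!}\Delta_!\Delta^*p_2^*f^\natural\simeq f^\natural.\]
It is invertible, so again $c_f$ is a counit.
\end{proof}

The next notion interpolates between BC-functors and Nagata formalisms.

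\begin{definition}
Let $R$ be $E$ or one of the $E_n$. A functor $\D:\Corr(\CC,R)\to\cat$ is \emph{admissible} if $\D|_{\CC^\op}$ lies in $\BC(\CC,E,I,P)$ and the following holds.
\begin{itemize}
\item[(BC!)] For every square \eqref{eq:square} with $g\in R$, the square $f^*g_!\simeq\bar g_!\bar f^*$ is right adjoinable along $f^*$ if $f\in P$, and left adjoinable along $f^*$ if $f\in I$.
\end{itemize}
Let $\Adm(R)\subseteq\Fun(\Corr(\CC,R),\cat)$ be the subcategory of admissible functors and of those transformations that restrict to BC-morphisms.
\end{definition}

\begin{proposition}\label{prop:nagata}
We have $\Adm(E_{-2})\simeq\BC(\CC,E,I,P)$ and $\Adm(E)=\mathrm{2FF}(\CC,E,I,P)$. In a Nagata formalism, $\beta_f$ satisfies both \textup{(Pr-I)} and \textup{(Pr-II)} for $f\in P$, and both \textup{(\'Et-I)} and \textup{(\'Et-II)} for $f\in I$.
\end{proposition}

\begin{proof}
The first claim holds because $\Corr(\CC,E_{-2})\simeq\CC^\op$ and (BC!) is automatic for invertible $g$. An admissible functor on $\Corr(\CC,E)$ is Nagata, because (Pr-II) and (\'Et-II) are the case $g=f$ of (BC!).

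Conversely, let $\D$ be Nagata and consider \eqref{eq:square} with $f\in I\cup P$. The fibre product over $Y$ induces a functor
\[\Corr(E_{/Y},E)\times\Corr(\CC_{/Y},E)\to\Corr(\CC,E).\]
We obtain Nagata formalisms $\D_T=\D(-\times_YT)$ on $E_{/Y}$ for $T\in\CC_{/Y}$, a morphism $g^*:\D_Y\to\D_{Y'}$, and, if $g\in E$, a morphism $g_!:\D_{Y'}\to\D_Y$.

Lemma \ref{lem:adj} for $\alpha=g_!$ gives (BC!). For $\alpha=g^*$ it says that $\bar f^*g^*\simeq\bar g^*f^*$ and $g^*f_!\simeq\bar f_!\bar g^*$ are mates. This gives (BC1) and (BC2), and for $g=f$ it gives (Pr-I) and (\'Et-I). It also identifies the square in (BC3) with $g^*f_!\simeq\bar f_!\bar g^*$. Hence (BC3) follows from (BC!) with $f$ and $g$ exchanged, and $\D$ is admissible. Finally, Lemma \ref{lem:adj} shows that every morphism of Nagata formalisms restricts to a BC-morphism.
\end{proof}

\section{Ambidexterity for BC-functors}\label{sec:ambi}

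For $S\in\CC$ put $\B(S)=\BC(\CC_{/S},E,I,P)$. Let $g:Y\to S$ be a morphism. The functor $\CC_{/Y}\to\CC_{/S}$ preserves $I$, $P$ and cartesian squares. If $g\in E$, so does its right adjoint $Y\times_S-$. Precomposition therefore gives functors
\begin{align*}
\Res&:\B(S)\to\B(Y),& G&\mapsto G|_Y,\\
\Ind&:\B(Y)\to\B(S),& H&\mapsto H(Y\times_S-)\qquad(g\in E).
\end{align*}
In particular, $\B$ is a subfunctor of the functor $\F$ in (D).

\begin{proposition}\label{prop:ambi}
Let $g:Y\to S$ be in $I$ (resp.\ $P$), let $K\in\B(S)$, and let $u:H\to K|_Y$ be a morphism in $\B(Y)$. Suppose that for all $S'\in\CC_{/S}$ the composite
\[H(Y\times_SS')\xrightarrow{\ u\ }K(Y\times_SS')\longrightarrow K(S')\]
is an equivalence, where the second functor is $\pr_\natural$ (resp.\ $\pr_*$) for the projection $\pr$. Then for every $G\in\B(S)$, the map
\[\Map_{\B(S)}(K,G)\to\Map_{\B(Y)}(H,G|_Y),\qquad\psi\mapsto\psi|_Y\circ u,\]
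is an equivalence.
\end{proposition}

\begin{proof}
By Remark \ref{rem:dual} we may assume $g\in I$. The counit and unit of the adjunction between $\CC_{/Y}$ and $\CC_{/S}$ are the projections $\pr:Y\times_SS'\to S'$ and the graphs $\gamma:Y'\to Y\times_SY'$. For any $G\in\B(S)$ and $H\in\B(Y)$ they induce transformations
\[\pr^*:G\to\Ind\Res G,\qquad\gamma^*:\Res\Ind H\to H\]
that satisfy the triangle identities. We reverse this adjunction by passing to left adjoints, as in \cite[Remark 3.4.22]{TFT}.

Let $\theta$ be $\pr$ or $\gamma$. Its components lie in $I$ and its naturality squares are cartesian. By (BC2) and (B), the transformation $\theta^*$ has a left adjoint $\theta_\natural$, whose naturality square at a morphism $h$ is the mate $\theta_\natural h^*\simeq h^*\theta_\natural$. For $h\in P$ this square is right adjoinable along $h^*$, by (BC3). For $h\in I$ its left mate is the isomorphism $h_\natural\theta_\natural\simeq\theta_\natural h_\natural$ between the left adjoints of $\theta^*h^*\simeq h^*\theta^*$. So we have BC-morphisms
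\[\pr_\natural:\Ind\Res G\to G,\qquad\gamma_\natural:H\to\Res\Ind H.\]

If $\alpha$ is a BC-morphism, the mate $\theta_\natural\alpha\to\alpha\theta_\natural$ is invertible, since it is so componentwise. Thus $\pr_\natural$ and $\gamma_\natural$ are natural in $G$ and $H$ on homotopy categories. Their triangle composites are left adjoint to those of $\pr^*$ and $\gamma^*$, hence isomorphic to identities. So they exhibit an adjunction $\Ind\dashv\Res$ between the homotopy categories of $\B(Y)$ and $\B(S)$.

The hypothesis says that the adjunct $\pr_\natural\circ\Ind(u):\Ind H\to K$ of $u$ is an equivalence. Hence the map in the statement is bijective on $\pi_0$ for every $G$. Now replace $G$ by the BC-functor $\Fun(A,G(-))$ for an anima $A$. As mates are computed pointwise, this applies $\Map(A,-)$ to both sides. So our map is bijective on $\pi_0\Map(A,-)$ for all $A$, and is an equivalence.
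\end{proof}

\section{Extending functors on spans}\label{sec:ext}

The classes $I$ and $P$ play no role in this section. Let $(\CC,Q)$, $(\CC,L)$ and $(\CC,R)$ be geometric set-ups with $L,R\subseteq Q$, such that the diagonal of every morphism in $Q$ lies in $L$.

\begin{notation}
Define $\A_{L,R}:\CC^\op\to\cat$ by $\A_{L,R}(S)=\Span(Q_{/S};L,R)$, and let $\K_{L,R}\to\CC^\op$ be its cocartesian unstraightening. By (C), the objects of $\K_{L,R}$ are the morphisms $X\to S$ in $Q$, written $X/S$. Its morphisms are the spans of arrows
\[
\begin{tikzcd}
X\ar[d]&Z\ar[l]\ar[r,"r"]\ar[d]&Y\ar[d]\\
S&T\ar[l]\ar[r,equal]&T
\end{tikzcd}
\]
such that $r$ lies in $R$ and $l:Z\to X\times_ST$ lies in $L$. Such a morphism is cocartesian if and only if $l$ and $r$ are invertible. There are functors
\[\pi:\K_{L,R}\to\Corr(\CC,R),\qquad\iota:\K_{L,R}\to\K_{Q,R},\]
where $\pi$ takes the top row and $\iota$ is the inclusion. Both are essentially surjective.

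In any $\infty$-category of spans, a morphism is \emph{backward} if its right leg is invertible, and \emph{forward} if its left leg is. Every morphism is uniquely a backward morphism followed by a forward one. For morphisms $X\to Y\to S$ in $Q$, the graph $X\to X\times_SY$ lies in $L$. So there is a backward morphism $X/S\to X/Y$ whose top row is the identity. We call it a \emph{contraction}. Contractions are closed under composition.
\end{notation}

Put $\K=\K_{L,R}$, and let $\phi:\K\to\Y$ be either $\pi$ or $\iota$.

\begin{lemma}\label{lem:limit}
Let $k=X/S$ and $y=\phi(k)$. Let $N$ be a functor from $\K_{y/}$ to anima that inverts all morphisms lying over contractions. Then the projection $\lim N\to N(k,\id_y)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\J\subseteq\K_{y/}$ be the full subcategory of pairs $(k_0,e_0:y\to\phi k_0)$ with $e_0$ backward. We first show that its inclusion has a right adjoint.

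For $k_1=Y/T$, the functor $\phi$ identifies the anima of forward morphisms into $k_1$ with that of forward morphisms into $\phi k_1$. Indeed, both are the anima of morphisms $Z\to Y$ in $R$. So any $e_1:y\to\phi k_1$ factors uniquely as a backward morphism $e:y\to\phi w$ followed by the image of a forward morphism $w\to k_1$. For $(k_0,e_0)\in\J$, the map
\[\Map(k_0,k_1)\to\Map(y,\phi k_1),\qquad m\mapsto\phi(m)\circ e_0,\]
is compatible with taking forward parts, as $e_0$ is backward. Its fibre over $e_1$ is therefore the anima of backward morphisms $k_0\to w$ under $y$. The same holds with $(w,e)$ in place of $(k_1,e_1)$. Hence all morphisms of $\J$ are backward, and $(w,e)\to(k_1,e_1)$ is a coreflection into $\J$.

Next, let $\J_0\subseteq\J$ be the full subcategory on the objects of the form $W/W$. A map of arrows from $\id_W$ to $Z\to T$ is the same as a morphism $W\to Z$. It always defines a backward morphism $Z/T\to W/W$ of $\K$, because the graph $W\to Z\times_TW$ lies in $L$. It follows that $\J_0\simeq(\CC_{/X})^\op$, for either choice of $\phi$. It also follows that the contractions $Z/T\to Z/Z$ are the units of a left adjoint $\rho:\J\to\J_0$ to the inclusion.

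By assumption the units induce $N|_\J\simeq N\rho$. Restriction along a left adjoint does not change limits, and $\rho(k,\id_y)=X/X$ is initial in $\J_0$. Thus
\[\lim_{\K_{y/}}N\simeq\lim_\J N\simeq\lim_\J N\rho\simeq\lim_{\J_0}N\simeq N\rho(k,\id_y)\simeq N(k,\id_y),\]
and these equivalences are compatible with the projections.
\end{proof}

We say that a functor is an \emph{equivalence over} a full subcategory of its target if its base change to that subcategory is an equivalence.

\begin{proposition}\label{prop:ext}
Let $t:\Y\to\Z$ and $q:\X\to\Z$ be any functors. Call a functor $\K\to\X$ over $\Z$ \emph{Segal} if it sends contractions to $q$-cartesian morphisms. Then
\[\phi^*:\Fun_{/\Z}(\Y,\X)\to\Fun_{/\Z}(\K,\X)\]
is an equivalence over the full subcategory of Segal functors.
\end{proposition}

\begin{proof}
Let $M$ be Segal, let $k\in\K$ and put $y=\phi k$. For $x\in\X$ and $v:q(x)\to t(y)$, define a functor on $\K_{y/}$ by
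\[N_{x,v}(k',e)=\text{fibre of }\Map(x,Mk')\to\Map(qx,t\phi k')\text{ over }t(e)\circ v.\]
Its limit is the anima of cones on $M|_{\K_{y/}}$ with vertex $x$ that lie over $v$. As $M$ is Segal, Lemma \ref{lem:limit} applies. It identifies these cones, through their legs at $(k,\id_y)$, with the morphisms $x\to Mk$ over $v$. So $\id_{Mk}$ extends to a cone, and this cone is a $q$-limit.

Since $\phi$ is essentially surjective, (E) shows that $\phi_*M$ exists and that the counit $\phi^*\phi_*M\to M$ is invertible. If $\phi^*M'$ is Segal, the unit $M'\to\phi_*\phi^*M'$ becomes invertible under $\phi^*$, by the triangle identity. It is then invertible, since $\phi^*$ is conservative.
\end{proof}

We need two instances of this. In the second, $\B$ may be any functor $\CC^\op\to\cat$. We write $G\mapsto G|_Y$ for its value on a morphism $Y\to S$.

\begin{corollary}\label{cor:ext}
Suppose that the diagonal of every morphism in $Q$ lies in $R$.
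\begin{enumerate}
\item The functor $\pi^*:\Fun(\Corr(\CC,R),\cat)\to\Fun(\K_{Q,R},\cat)$ is fully faithful. Its image consists of the functors that invert contractions.
\item Let $Q_0\subseteq Q$ be a class that generates $Q$ under composition. Call $M\in\Nat(\A_{Q,R},\B)$ \emph{coSegal} if, for all $X\to Y$ in $Q$, all $Y\to S$ in $Q_0$ and all $G\in\B(S)$, the map
\[\Map_{\B(S)}\big(M(X/S),G\big)\to\Map_{\B(Y)}\big(M(X/Y),G|_Y\big),\qquad\psi\mapsto\psi|_Y\circ u,\]
is an equivalence. Here $u:M(X/Y)\to M((X\times_SY)/Y)\simeq M(X/S)|_Y$ is the image of the graph, viewed as a forward morphism. Then the restriction
\[\Nat(\A_{Q,Q},\B)\to\Nat(\A_{Q,R},\B)\]
is an equivalence over the full subcategory of coSegal transformations.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition \ref{prop:ext} to $\pi$, with $L=Q$ and $\Z$ a point.

For (2), take fibrewise opposites, which turns $\A_{Q,R}$ into $\A_{R,Q}$. Let $q:\X\to\CC^\op$ be the cocartesian unstraightening of $S\mapsto\B(S)^\op$. Then $\Nat(\A_{Q,R},\B)^\op$ is the full subcategory of $\Fun_{/\CC^\op}(\K_{R,Q},\X)$ on the functors that preserve cocartesian morphisms, and likewise with $Q$ in place of $R$.

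Mapping anima in $\X$ over a given morphism of $\CC^\op$ are computed by cocartesian transport. So the displayed map is an equivalence for all $G$ exactly when the contraction $X/S\to X/Y$ is sent to a $q$-cartesian morphism. Every contraction is a composite of contractions with $Y\to S$ in $Q_0$, and $q$-cartesian morphisms compose. Hence coSegal transformations give Segal functors.

Now apply Proposition \ref{prop:ext} to $\iota:\K_{R,Q}\to\K_{Q,Q}$. These two $\infty$-categories have the same cocartesian morphisms, so a functor on $\K_{Q,Q}$ preserves them if and only if its restriction does.
\end{proof}

\section{Scholze's conjecture}\label{sec:main}

We return to the weak Nagata set-up $(\CC,E,I,P)$ and the subfunctor $\B\subseteq\F$ of Section \ref{sec:ambi}.

\begin{proposition}\label{prop:step}
For $n\geq-1$, the restriction $\Adm(E_n)\to\Adm(E_{n-1})$ is an equivalence.
\end{proposition}

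\begin{proof}
Put $Q=E_n$, and let $R$ be $E_{n-1}$ or $E_n$. By Notation \ref{not:filtration}, Corollary \ref{cor:ext} applies. Its first part and (D) give a fully faithful functor
\[\Fun(\Corr(\CC,R),\cat)\hookrightarrow\Fun(\K_{Q,R},\cat)\simeq\Nat(\A_{Q,R},\F),\qquad\D\mapsto M_\D.\]
Here $M_\D(X/S)=\D(X\times_S-)$, and a span over $S$ with legs $l$ and $r$ acts by the base changes of $r_!l^*$.

We claim that $M_\D$ takes values in $\B$ if and only if $\D$ is admissible. If $\D$ is admissible, each $\D(X\times_S-)$ is a BC-functor. Each $l^*$ is a BC-morphism by (BC1) and (BC2), and each $r_!$ is one by (BC!). Conversely, consider a square \eqref{eq:square}. Conditions (BC1)--(BC3) for it hold if $M_\D(Y/Y)$ is a BC-functor, and (BC!) holds if $g_!:M_\D(Y'/Y)\to M_\D(Y/Y)$ is a BC-morphism. In the same way, a transformation $\D\to\D'$ restricts to a BC-morphism if and only if all components of $M_\D\to M_{\D'}$ lie in $\B$.

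So $\Adm(R)$ is the full subcategory of $\Nat(\A_{Q,R},\B)$ on those objects whose associated functor $\K_{Q,R}\to\cat$ inverts contractions. The contractions do not depend on $R$. Hence $\Adm(E_n)$ is the preimage of $\Adm(E_{n-1})$ under
\[\Nat(\A_{Q,Q},\B)\to\Nat(\A_{Q,E_{n-1}},\B).\]
By Corollary \ref{cor:ext}(2) with $Q_0=I_n\cup P_n$, it remains to show that $M_\D$ is coSegal for every $\D\in\Adm(E_{n-1})$.

Let $X\to Y$ be in $Q$ and let $g:Y\to S$ be in $I_n$; the case of $P_n$ is dual. We check the hypothesis of Proposition \ref{prop:ambi} for $u:M_\D(X/Y)\to M_\D(X/S)|_Y$. Given $S'\to S$, put $X'=X\times_SS'$. The composite in question is
\[\D(X')\xrightarrow{\ \gamma_!\ }\D(X'\times_SY)\xrightarrow{\ \pr_\natural\ }\D(X'),\]
where $\gamma$ is the graph of $X'\to Y$. This graph is a base change of $\Delta_g$, so it lies in $I_{n-1}$. By (BC!), $\D$ is Nagata for the set-up $(\CC,E_{n-1},I_{n-1},P_{n-1})$, so Lemma \ref{lem:adj} gives $\gamma_!\dashv\gamma^*$. Thus $\pr_\natural\gamma_!$ is left adjoint to $\gamma^*\pr^*\simeq\id$, and is an equivalence.
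\end{proof}

Tensor products are encoded as in \cite{DK}, by changing the set-up. Let $\CC^{\op,\sqcup,\op}$ be the opposite of the $\infty$-operad $(\CC^\op)^\sqcup$ of \cite[Construction 2.4.3.1]{HA}. Its objects are finite tuples of objects of $\CC$. A morphism $(Y'_i)_i\to(Y_j)_j$ consists of a partially defined map $j\mapsto i(j)$ and morphisms $Y'_{i(j)}\to Y_j$. Let $E_-$, $I_-$ and $P_-$ consist of the morphisms over bijections with all entries in $E$, $I$ and $P$ respectively.

The base change of a morphism $(X_j\to Y_j)_j$ in $E_-$ has as its $i$-th entry the fibre product over $Y'_i$ of the $X_j\times_{Y_j}Y'_i$ with $i(j)=i$. In particular, diagonals are formed entrywise. So $(\CC^{\op,\sqcup,\op},E_-,I_-,P_-)$ is a weak Nagata set-up. One puts $\Corr(\CC,E)^\otimes=\Corr(\CC^{\op,\sqcup,\op},E_-)$.

\begin{definition}
A functor $\D$ from $(\CC^\op)^\sqcup$ or $\Corr(\CC,E)^\otimes$ to $\cat$ is \emph{lax cartesian} if the inert morphisms of $(\CC^\op)^\sqcup$ induce equivalences $\D((X_i)_i)\simeq\prod_i\D(X_i)$. The lax cartesian functors span full subcategories
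\begin{align*}
\mathrm{3FF}(\CC,E,I,P)&\subseteq\mathrm{2FF}(\CC^{\op,\sqcup,\op},E_-,I_-,P_-),\\
\BC^\lax(\CC,E,I,P)&\subseteq\BC(\CC^{\op,\sqcup,\op},E_-,I_-,P_-).
\end{align*}
We define further full subcategories $\mathrm{6FF}\subseteq\mathrm{3FF}$ and $\BC^{\lax,L}\subseteq\BC^\lax$. In both, each symmetric monoidal $\infty$-category $\D(X)$ must be closed, and $f^*$ must have a right adjoint for every $f$ in $\CC$. In the first, $f_!$ must moreover have a right adjoint for all $f\in E$.\footnote{This is the meaning given to six-functor formalisms in the introduction of \cite{DK} and in the proof of \cite[Theorem 3.3]{DK}.} In the second, $p_*$ must have a right adjoint for all $p\in P$.
\end{definition}

\begin{theorem}[Scholze's conjecture]\label{thm:main}
Let $(\CC,E,I,P)$ be a weak Nagata set-up, for instance a Nagata set-up. Then the restriction functors
\begin{align*}
\mathrm{2FF}(\CC,E,I,P)&\to\BC(\CC,E,I,P),\\
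\mathrm{3FF}(\CC,E,I,P)&\to\BC^\lax(\CC,E,I,P),\\
\mathrm{6FF}(\CC,E,I,P)&\to\BC^{\lax,L}(\CC,E,I,P)
\end{align*}
are equivalences of $\infty$-categories.
\end{theorem}

\begin{proof}
The $\infty$-category $\Corr(\CC,E)$ is the increasing union, hence the colimit, of its wide subcategories $\Corr(\CC,E_n)$. Each instance of (BC!) concerns only one of them. So $\Adm(E)\simeq\lim_n\Adm(E_n)$. By Proposition \ref{prop:step}, the restriction $\Adm(E)\to\Adm(E_{-2})$ is an equivalence. By Proposition \ref{prop:nagata}, this is the first claim.

Apply the first claim to $(\CC^{\op,\sqcup,\op},E_-,I_-,P_-)$. Being lax cartesian is a condition on the restriction to $(\CC^\op)^\sqcup$, so the second claim follows.

Finally, let $\D$ be in $\mathrm{3FF}(\CC,E,I,P)$. By Lemma \ref{lem:adj}, $j_!$ has a right adjoint for $j\in I$, and $p_!\simeq p_*$ for $p\in P$. As $I\cup P$ generates $E$, all $f_!$ have right adjoints if and only if all $p_*$ do. This gives the third claim.
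\end{proof}

\subsection{Comparison to the Liu--Zheng construction}

We close by translating the theorem into the form of \cite[Theorem 1.3]{DK}.

\begin{remark}
Lax cartesian functors on $(\CC^\op)^\sqcup$ correspond to functors $\CC^\op\to\mathrm{CAlg}(\cat)$, by \cite[Proposition 2.4.1.7, Theorem 2.4.3.18]{HA}. Such a functor lies in $\BC^\lax$ if and only if its underlying functor is a BC-functor and the projection maps
\[p_*A\otimes B\to p_*(A\otimes p^*B),\qquad j_\natural(A\otimes j^*B)\to j_\natural A\otimes B\]
are invertible for $p\in P$ and $j\in I$. These are the usual hypotheses of the Liu--Zheng construction.

Indeed, mates are compatible with pasting, so in (BC1) and (BC2) we may assume that $f$ has only one non-invertible entry. In that variable, $g^*$ either forgets the entry or is an inverse image followed by a functor $-\otimes B$. The inverse image contributes a base change map, and $-\otimes B$ contributes a projection map. Each of these also occurs by itself for a suitable $g$. Condition (BC3) and the condition on morphisms involve only morphisms over bijections, so they are checked entrywise.
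\end{remark}

\begin{remark}
In the Liu--Zheng construction, the base change isomorphism for a morphism in $P$ or $I$ is by definition the mate of a square of inverse images. Taking the mate back recovers that square, so (Pr-I) and (\'Et-I) hold, as observed in the proof of \cite[Theorem 3.3]{DK}. The output of the construction is therefore Nagata, and by Theorem \ref{thm:main} it agrees with the extension constructed here.
\end{remark}

\end{document}
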